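\documentclass[12pt,leqno,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[left=2cm,top=2.5cm,bottom=2.5cm,right=2cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{knowntheorem}{Theorem}

\title[The Birkhoff conjecture for analytic Kepler billiards]{A short proof of the Birkhoff conjecture for analytic Kepler billiards at high energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baranzini, Barutello, De Blasi and Terracini proved that a Kepler billiard in a strictly convex analytic table has a symbolic dynamics, and no non-constant analytic first integral, at all high energies. They exclude the foci of an elliptic table, and one possible position of the attracting center in any other table. We give a short, self-contained proof of their theorem, which also shows that the second exception never occurs.

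The trajectories are found by maximizing a single length function, which Lambert's theorem gives in closed form. The construction can fail only if the boundary satisfies a first order differential equation, whose solutions are conics with a focus at the center.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{Birkhoff billiard} consists of a particle that travels along straight lines in a convex planar table and bounces elastically off its boundary. Elliptic tables are integrable, and the Birkhoff--Poritsky conjecture asserts that no others are; see for instance \cite{KS,BM}. The same problem can be posed for \emph{mechanical billiards}, where a force acts on the particle between the bounces.

This paper deals with \emph{Kepler billiards}. Throughout, $\Omega\subset\R^2$ is a bounded, strictly convex domain with real-analytic boundary, $c\in\Omega$ and $\mu>0$. Between two bounces the motion at energy $h>0$ obeys
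\[
\ddot z=-\mu\,\frac{z-c}{|z-c|^3},\qquad \frac12|\dot z|^2-\frac{\mu}{|z-c|}=h,
\]
and collisions with $c$ are regularized in the manner of Levi-Civita \cite{LC}. A \emph{state} is a boundary point together with the angle between the tangent and an inward velocity. The states form the cylinder $\mathcal C=\partial\Omega\times(0,\pi)$, and the billiard map $T$ sends each state to the next one. We allow the curvature of $\partial\Omega$ to vanish, so $T$ is defined at the states whose next impact is transversal.

\begin{definition}\label{def:main}
The billiard is \emph{analytically integrable} at energy $h$ if there is a non-constant real-analytic $H:\mathcal C\to\R$ with $H\circ T=H$ wherever $T$ is defined. It has a \emph{symbolic dynamics} with $m$ bounces per symbol if there are a compact set $X=T^m(X)\subset\mathcal C$ and a continuous surjection $\Pi:X\to\{0,1\}^\Z$ such that $\Pi\circ T^m=\sigma\circ\Pi$, where $\sigma$ is the shift.
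\end{definition}

Panov \cite{Panov} found that an ellipse with a focus at $c$ is integrable at every energy. (Circles centered at $c$ count among these ellipses.) Takeuchi and Zhao \cite{TZ} raised the converse as a Keplerian version of the Birkhoff--Poritsky conjecture, and Zhao \cite{Zhao} studied it at zero energy. At high energy, a symbolic dynamics was built in \cite{BDT} whenever the distance from $c$ has two non-antipodal strict local extrema on $\partial\Omega$; see also \cite{BCD}. The general result is the following.

\begin{knowntheorem}[Baranzini, Barutello, De Blasi, Terracini {\cite[Theorems 1.1 and 1.4]{BBDT}}]
For every $c\in\Omega$ outside an exceptional set and every sufficiently large $h$, the Kepler billiard has a symbolic dynamics and is not analytically integrable. The exceptional set consists of the foci if $\partial\Omega$ is an ellipse, and of at most one point otherwise.
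\end{knowntheorem}

The proof in \cite{BBDT} combines three shadowing constructions, with up to three bounces per symbol. One comes from \cite{BDT}. The other two use degree theory and estimates on the derivatives of four generating functions. Together they cover every center except the so-called focal points of the second kind. These are then counted by means of the stable and unstable manifolds of a periodic orbit of the Birkhoff billiard. Many non-elliptic tables do have such a point, and this case is still listed as unresolved in \cite{BT}.

We replace this scheme by one maximization argument, which covers the remaining case too.

\begin{theorem}\label{thm:main}
Suppose that $\partial\Omega$ is not an ellipse with a focus at $c$. Then there is $\bar h>0$ such that, at every energy $h\ge\bar h$, the Kepler billiard has a symbolic dynamics with eight bounces per symbol and is not analytically integrable.
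\end{theorem}

With Panov's result, whose proof we recall in Proposition \ref{prop:panov}, this gives the theorem of \cite{BBDT}, with an empty exceptional set for non-elliptic tables. It also settles \cite[Conjecture 2]{BBDT} for analytic integrability, the notion used in that paper.

\begin{corollary}
The Kepler billiard in $\Omega$ is analytically integrable at arbitrarily large energies if and only if $\partial\Omega$ is an ellipse with a focus at $c$.
\end{corollary}

\subsection*{Outline of the proof}
In Section \ref{sec:prelim} we pass to the Levi-Civita double cover, where one generating function describes all the Keplerian arcs we need. Lambert's theorem expresses it through a function of one variable, from which we read off its expansion in $\eps=\mu/h$.

In Section \ref{sec:symbolic} we confine each bounce to a prescribed interval and maximize the total length. The trajectory waits near a boundary point farthest from $c$ and, at prescribed times, moves on to the next such point. If there is only one, it goes once around the table, following a longest triangle with one vertex at $c$ and two on $\partial\Omega$. We must check that maximizers avoid the ends of the intervals. When the longest triangles are finite in number, the limit $\eps=0$ suffices. When they are not, we use the term of order $\eps$, provided it is not the same for all of them. Section \ref{sec:rigidity} shows that it can be the same only for an ellipse with a focus at $c$.

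Several ingredients come from earlier work. Shadowing of collision chains goes back to Bolotin and MacKay \cite{BMK,Bolotin}, in the spirit of the anti-integrable limit \cite{AA}. Its use in Kepler billiards is due to \cite{BDT,BBDT}, and the triangles and their length function $G$ below are taken from \cite{BBDT}. Constrained extremals are Mather's method for twist maps \cite{Mather}. Selecting among a family of limit orbits by the first order term is the variational form of the Poincar\'e--Melnikov method \cite{AB}. Non-integrability is deduced by a classical argument \cite{Kozlov}, as in \cite{BDT,BT}. The new steps are the choice of constraints in Proposition \ref{prop:transition} and the observation that the first order term characterizes the ellipse.

\section{Preliminaries and Lambert's formula}\label{sec:prelim}

Identify $\R^2$ with $\C$, put $c=0$ and $\eps=\mu/h$, and describe $\partial\Omega$ in polar coordinates:
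\[
\gamma(x)=r(x)e^{ix},\qquad \omega(x)=\sqrt{r(x)}\,e^{ix/2},\qquad x\in\R .
\]
The function $r$ is positive, analytic and $2\pi$-periodic. Up to parametrization, Keplerian arcs of energy $h$ are the geodesics of the Jacobi metric $(1+\eps/|z|)|dz|^2$. The Levi-Civita substitution $z=w^2$ turns it into the smooth metric $4(|w|^2+\eps)|dw|^2$, whose geodesics are the solutions of
\begin{equation}\label{eq:hooke}
w''=w,\qquad |w'|^2=|w|^2+\eps .
\end{equation}

Let $|x-y|<2\pi$ and set $w_0=\omega(x)$, $w_1=\omega(y)$, $P=|w_0+w_1|>0$, $Q=|w_0-w_1|$. The solution of $w''=w$ with $w(-\tau)=w_0$ and $w(\tau)=-w_1$ is
\begin{equation}\label{eq:arc}
w(t)=\frac{w_0-w_1}{2}\,\frac{\cosh t}{\cosh\tau}-\frac{w_0+w_1}{2}\,\frac{\sinh t}{\sinh\tau}.
\end{equation}
It satisfies \eqref{eq:hooke} exactly when $Q^2\tanh^2\tau+4\eps\sinh^2\tau=P^2$. The left side grows from $0$ to $\infty$ with positive derivative, so there is a unique root $\tau>0$, and it is smooth in $(x,y)$.

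Let $\Gamma(x,y)$ be the resulting Keplerian arc $z=w^2$ from $\gamma(x)$ to $\gamma(y)$, and let $S(x,y)=S(y,x)$ be its Jacobi length. For example, $\Gamma(x,x)$ falls radially into the center and comes back. We set $S=0$ for $|x-y|=2\pi$. The first variation formula gives
\begin{equation}\label{eq:variation}
\partial_1S(x,y)=-2\langle w'(-\tau),\omega'(x)\rangle=\frac{2\langle w_0\cosh2\tau+w_1,\ \omega'(x)\rangle}{\sinh2\tau}.
\end{equation}

To compute $S$, put
\[
F(s)=\int_0^s\sqrt{1+\frac\eps t}\,dt,\qquad \rho(x)=F(r(x)),\qquad s_\pm(x,y)=\frac{r(x)+r(y)\pm|\gamma(x)-\gamma(y)|}{2}.
\]
The dependence of $S$, $F$ and $\rho$ on $\eps$ is left implicit. The next lemma is Lambert's theorem for the action; see \cite{Albouy} for its history and \cite{AZ} for its relation with the map $z=w^2$.

\begin{lemma}\label{lem:lambert}
We have $S=F(s_+)+F(s_-)$ for $|x-y|\le\pi$, and $S=F(s_+)-F(s_-)$ for $\pi\le|x-y|\le2\pi$.
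\end{lemma}

\begin{proof}
The case $|x-y|=2\pi$ is trivial. Otherwise $S=2\int_{-\tau}^{\tau}|w'|^2dt$. By \eqref{eq:arc} this depends only on $P$ and $Q$, the mixed term being odd in $t$. So we may replace $w_0,w_1$ by the real numbers $\alpha=(P+Q)/2$ and $\beta=(P-Q)/2$. The solution then runs along the real axis from $\alpha$ to $-\beta$, and
\[
S=\int_{-\beta}^{\alpha}2\sqrt{t^2+\eps}\,dt=F(\alpha^2)+\operatorname{sgn}(\beta)F(\beta^2).
\]
From $P^2+Q^2=2r(x)+2r(y)$ and $PQ=|\gamma(x)-\gamma(y)|$ we get $\alpha^2=s_+$ and $\beta^2=s_-$. The sign of $\beta$ is read from
\begin{equation}\label{eq:product}
\alpha\beta=\langle w_0,w_1\rangle=\sqrt{r(x)r(y)}\,\cos\frac{y-x}2 .
\end{equation}
This proves the lemma.
\end{proof}

\begin{lemma}\label{lem:asymptotics}
We have $S(x,y)\le\rho(x)+\rho(y)$. As $\eps\to0$, the function $S$ converges uniformly to
\[
S_0(x,y)=\begin{cases}r(x)+r(y),&|x-y|\le\pi,\\ |\gamma(x)-\gamma(y)|,&\pi\le|x-y|\le2\pi.\end{cases}
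\]
Moreover, with $\lambda(x,y)=\log\left|\cos\frac{y-x}2\right|$ and locally uniformly in $(x,y)$,
\begin{equation}\label{eq:expansion}
S(x,y)=\begin{cases}
\rho(x)+\rho(y)+\eps\lambda(x,y)+O(\eps^2),&|x-y|<\pi,\\
2F(s_+)-\rho(x)-\rho(y)-\eps\lambda(x,y)+O(\eps^2),&|x-y|>\pi.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
The numbers $r(x),r(y)$ lie in $[s_-,s_+]$ and have sum $s_-+s_+$. The inequality follows because $F$ is concave and non-negative. The limit follows from $0\le F(s)-s\le2\sqrt{\eps s}$. Finally, $F'(t)=1+\eps/(2t)+O(\eps^2)$ locally uniformly in $t>0$. For $|x-y|\neq\pi$ we have $s_->0$ by \eqref{eq:product}, and
\[
F(s_+)+F(s_-)-\rho(x)-\rho(y)=\frac\eps2\log\frac{s_+s_-}{r(x)r(y)}+O(\eps^2)=\eps\lambda(x,y)+O(\eps^2).
\]
With Lemma \ref{lem:lambert}, this gives both lines of \eqref{eq:expansion}.
\end{proof}

Under the hypothesis of Theorem \ref{thm:main}, $r$ is not constant, so it has finitely many critical points in a period. Let $R=\max r$. Choose two consecutive points with $r=R$ at the least possible distance, and rotate the table so that they are $0$ and $b>0$. Thus
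\[
r(0)=r(b)=R,\qquad r<R\ \text{ on }(0,b),\qquad\text{and either } b\le\pi\text{ or }b=2\pi .
\]
All bounces will have their parameter in $J=[0,b]$.

\begin{lemma}\label{lem:inside}
For small $\eps$, every arc $\Gamma(x,y)$ with $x,y\in J$ and $|x-y|<2\pi$ lies in $\Omega$ apart from its ends, where it is transversal to $\partial\Omega$.
\end{lemma}

\begin{proof}
Let $N(z)=|z|/r(\arg z)$, so that $\Omega=\{N<1\}$. It suffices to show that the restriction of $N$ to such an arc has no critical point with $N\ge1$. Parametrize the arcs so that $\ddot z=-\eps z/(2|z|^3)$ and $|\dot z|^2=1+\eps/|z|$. Their durations and Euclidean lengths are at most $S$, hence bounded.

Suppose that such critical points exist for a sequence $\eps\to0$. We may assume that they converge to a point $z_*$, and that $x$ and $y$ converge. Let $\ell$ be the tangent line at $z_*$ to the level curve of $N$. By strict convexity $N>1$ on $\ell\setminus\{z_*\}$; in particular $0\notin\ell$. By continuous dependence, a subsequence of the arcs converges to a segment of $\ell$ with ends on $\partial\Omega$. This segment must reduce to $z_*$. Hence $S(x,y)\to0$, so the limit of $\{x,y\}$ is $\{0,2\pi\}$ and $z_*=\gamma(0)$.

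At this farthest point, $\partial\Omega$ has curvature at least $1/R$. Therefore $\frac{d^2}{dt^2}N(z)=D^2N(\dot z,\dot z)+O(\eps)$ is eventually positive along the whole arc. But a strictly convex function equal to $1$ at both ends of an interval has no critical value $\ge1$.
\end{proof}

From now on $\eps$ is small enough for Lemma \ref{lem:inside} to hold.

\begin{lemma}\label{lem:reflection}
Let $x_\pm\in J$, and let $x$ be a local maximum point of $S(x_-,\cdot)+S(\cdot,x_+)$ on $J$. If $x\in\{0,b\}$, then $x_-=x=x_+$. In all cases, $\Gamma(x_-,x)$ is reflected elastically into $\Gamma(x,x_+)$.
\end{lemma}

\begin{proof}
Since $r'(0)=0$, formula \eqref{eq:variation} gives
\[
\partial_1S(0,y)=\frac{\sqrt{R\,r(y)}\,\sin(y/2)}{\sinh2\tau}.
\]
This vanishes for $y=0$ and is positive for $0<y<2\pi$. Also $S(t,2\pi)-S(0,2\pi)\ge|\gamma(t)-\gamma(0)|$, which is at least a positive multiple of $t$ for small $t>0$. So $x=0$ is possible only if $x_\pm=0$. The end $b$ is symmetric.

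In every case, then, $|x-x_\pm|<2\pi$ and $\partial_1S(x,x_-)+\partial_1S(x,x_+)=0$. By \eqref{eq:variation} and the conformality of $w\mapsto w^2$, the incoming and outgoing velocities at $\gamma(x)$ have the same tangential component. They have the same norm, and by Lemma \ref{lem:inside} their normal components have opposite signs.
\end{proof}

\section{Construction of the symbolic dynamics}\label{sec:symbolic}

\subsection{The longest triangles}
In this subsection $b=2\pi$. On the square $[0,\pi]\times[\pi,2\pi]$ consider
\[
G(x,y)=r(x)+S_0(x,y)+r(y).
\]
The perimeter $2s_+$ of the triangle $0,\gamma(x),\gamma(y)$ is at most $G$, with equality when $y-x\ge\pi$. Define
\[
2L=\max G,\qquad Z=\{G=2L\},\qquad Z^+=\{(x,y)\in Z:\ y-x>\pi\},\qquad f=\frac Lr-1 .
\]
Since $2L\ge G(0,\pi)=2R+2r(\pi)$, the function $f$ is positive, and neither $(\pi,\pi)$ nor $(0,2\pi)$ lies in $Z$.

\begin{lemma}\label{lem:triangles}
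The following hold.
\begin{itemize}
\item[(i)] Every $(x,y)\in Z^+$ satisfies $0<x<\pi<y<2\pi$ and
\begin{equation}\label{eq:ode}
-\frac{f'(x)}{f(x)}=\frac{f'(y)}{f(y)}=\cot\frac{y-x}2\neq0 .
\end{equation}
\item[(ii)] The set $Z\setminus Z^+$ is finite. A point of $Z^+$ shares neither of its coordinates with another point of $Z$.
\item[(iii)] If $(x,y)$ and $(x',y')$ belong to $Z^+$, then $x'\le x$ or $y'\ge y$.
\end{itemize}
\end{lemma}

\begin{proof}
By the law of cosines,
\[
g(x,y):=f(x)f(y)-\sin^2\frac{y-x}2=\frac{(L-s_+)(L-s_-)}{r(x)r(y)}.
\]
So $g\ge0$ on the square, and $g=0$ at the points of $Z$ with $y-x\ge\pi$.

(i) For $\pi<y<2\pi$ we have $\partial_1g(0,y)=\frac12\sin y<0$, so $g(0,y)\neq0$. Likewise $g(x,2\pi)\ne0$ for $0<x<\pi$. Hence the points of $Z^+$ are interior minima of $g$, and the equations $g=0$, $\nabla g=0$ give \eqref{eq:ode}.

(ii) Each coordinate of a point of $Z\setminus Z^+$ is a multiple of $\pi$ or a critical point of $r$. For $y-x<\pi$ this holds because $G=2r(x)+2r(y)$ nearby. For $y-x=\pi$ it holds because $g$ is minimal there and $\nabla g=(f'(x)f(y),f(x)f'(y))$. So $Z\setminus Z^+$ is finite and, by (i), shares no coordinate with $Z^+$. Within $Z^+$, each coordinate determines the other by \eqref{eq:ode}.

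(iii) Otherwise $x<x'<y'<y$, and the four boundary points form a convex quadrilateral. Its diagonals are together longer than two opposite sides. Thus $s_+(x,y')+s_+(x',y)>s_+(x,y)+s_+(x',y')=2L$, whereas $s_+\le L$ on the square.
\end{proof}

Let $(x,y)\in Z^+$. When \eqref{eq:expansion} is summed along the chain $0,x,y,2\pi$, the logarithmic terms add up to $\eps M(x,y)$, where
\begin{equation}\label{eq:melnikov}
M(x,y)=\lambda(0,x)-\lambda(x,y)+\lambda(y,2\pi)=-\log\left(1+\tan\frac x2\tan\frac y2\right).
\end{equation}

\begin{definition}
The center is \emph{degenerate} if $b=2\pi$, the set $Z$ is infinite and $M$ is constant on $Z^+$.
\end{definition}

The rest of this section proves the following result.

\begin{theorem}\label{thm:nondegenerate}
If $r$ is not constant and the center is not degenerate, then the conclusions of Theorem \ref{thm:main} hold.
\end{theorem}

\subsection{A single transition}
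We first construct one passage from a neighborhood of $0$ to a neighborhood of $b$.

\begin{proposition}\label{prop:transition}
Suppose that the center is not degenerate. Then there are disjoint intervals $K=[0,x_*]$ and $K'=[y_*,b]$, with lengths in $(0,\pi)$, and $\delta>0$ with the following property. If $0<\eps\le\delta$, $p\in[0,\delta]$ and $q\in[b-\delta,b]$, then every maximum point of
\[
\Lambda(x,u,y)=S(p,x)+S(x,u)+S(u,y)+S(y,q)
\]
on the box $K\times J\times K'$ has $x\ne x_*$ and $y\neq y_*$.
\end{proposition}

\begin{proof}
\emph{Choice of the intervals.} If $b\le\pi$, take $x_*=b/3$ and $y_*=2b/3$. If $b=2\pi$, we choose $0<x_*<\pi<y_*<2\pi$ and a point $(x^\circ,y^\circ)\in Z$ such that
\begin{equation}\label{eq:competitor}
x^\circ\le x_*\quad\text{or}\quad y^\circ\ge y_* .
\end{equation}
When $Z$ is finite, let $(x^\circ,y^\circ)$ be any of its points. It differs from $(\pi,\pi)$, so \eqref{eq:competitor} holds for $x_*,y_*$ close to $\pi$. We take them different from all coordinates of points of $Z$. When $Z$ is infinite, take $(x_*,y_*)$ and $(x^\circ,y^\circ)$ in $Z^+$ with $M(x^\circ,y^\circ)>M(x_*,y_*)$. Then \eqref{eq:competitor} is Lemma \ref{lem:triangles}(iii).

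\smallskip
\emph{Order zero.} Suppose that no $\delta$ works. Then, along a sequence $(\eps,p,q)\to(0,0,b)$, there are maximum points $(x,u,y)$ converging to a triple $(\bar x,\bar u,\bar y)$ with $\bar x=x_*$ or $\bar y=y_*$. By Lemma \ref{lem:asymptotics}, $\Lambda$ converges uniformly on the box to $2R+\Phi$, where
\[
\Phi(x,u,y)=r(x)+S_0(x,u)+S_0(u,y)+r(y).
\]
So the limit triple maximizes $\Phi$. If $b\le\pi$, then $\Phi=2r(x)+2r(u)+2r(y)$. This forces $\bar x=0$ and $\bar y=b$, a contradiction. If $b=2\pi$, then
\[
\Phi(x,u,y)=\begin{cases}G(x,u)+2r(y),&u\ge\pi,\\ 2r(x)+G(u,y),&u\le\pi.\end{cases}
\]
Thus $\Phi\le2L+2R$, with equality exactly at the points of the box of the form $(\xi,\eta,2\pi)$ or $(0,\xi,\eta)$, where $(\xi,\eta)\in Z$. By \eqref{eq:competitor}, the box contains $(x^\circ,y^\circ,2\pi)$ or $(0,x^\circ,y^\circ)$; call this point $v^\circ$. The value $2L+2R$ is therefore attained, and the limit triple has one of the two forms, with $\xi=x_*$ or $\eta=y_*$. If $Z$ is finite, this contradicts our choice. If $Z$ is infinite, Lemma \ref{lem:triangles}(ii) gives $(\xi,\eta)=(x_*,y_*)$.

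\smallskip
\emph{Order one.} If the limit triple is $(x_*,y_*,2\pi)$, summing \eqref{eq:expansion} over the four arcs yields
\[
\Lambda(x,u,y)=\rho(p)+\rho(q)+2F(s_+(x,u))+2\rho(y)+\eps M(x_*,y_*)+o(\eps).
\]
If it is $(0,x_*,y_*)$, the same holds with $2F(s_+(u,y))+2\rho(x)$ as third and fourth terms. Put $C=\rho(p)+\rho(q)+2F(L)+2F(R)$. Since $F$ is increasing, in both cases
\[
\Lambda(x,u,y)\le C+\eps M(x_*,y_*)+o(\eps).
\]
The same sum at $v^\circ$ gives $\Lambda(v^\circ)=C+\eps M(x^\circ,y^\circ)+o(\eps)$. This is eventually larger, which contradicts maximality.
\end{proof}

\subsection{Maximal sequences}
We may assume that $\delta$ is smaller than the lengths of $K$ and $K'$. Consider the two lists of intervals
\[
W_0=(K,K,K,K,K,K,K,K),\qquad W_1=(K,K,K,J,K',K',K',J).
\]
A word $a\in\{0,1\}^\Z$ defines intervals $I_n$ by $(I_{8k},\dots,I_{8k+7})=W_{a_k}$. Call a sequence of points $x_n\in I_n$ \emph{maximal} for $a$ if no sum $\sum_{j=m}^{n-1}S(x_j,x_{j+1})$ can be increased by moving $x_{m+1},\dots,x_{n-1}$ within their intervals. The same definition applies to one-sided sequences $(x_n)_{n\ge0}$.

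Every word has a maximal sequence: maximize the sum over the indices in $[-n,n]$, and take a pointwise limit along a subsequence as $n\to\infty$. In the same way, it has a one-sided maximal sequence with any prescribed $x_0\in K$.

\begin{lemma}\label{lem:orbits}
For small $\eps$, independently of the word, the arcs $\Gamma(x_n,x_{n+1})$ of any one-sided or two-sided maximal sequence form a billiard trajectory, and $x_n\ne b$ for all $n$.
\end{lemma}

\begin{proof}
In the one-sided case we consider only indices $n\geq1$. Call $n$ \emph{quiet} if $I_{n-1}=I_n=I_{n+1}$. If these intervals are $K$, then $x_n$ maximizes on $K$ a function that differs from $2r+\mathrm{const}$ by at most $2\sup|S-S_0|$. The only maximum point of $r$ in $K$ is $0$, so $x_n\le\delta$ for small $\eps$. If they are $K'$, then likewise $x_n\ge b-\delta$.

The other indices come in consecutive triples, with intervals $(K,J,K')$ or $(K',J,K)$ and a quiet index on each side. Proposition \ref{prop:transition} applies to each triple, since $S$ is symmetric. Hence $x_n\neq x_*$ whenever $I_n=K$, and $x_n\ne y_*$ whenever $I_n=K'$.

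So each $x_n$ is a local maximum point of $S(x_{n-1},\cdot)+S(\cdot,x_{n+1})$ on $J$, and Lemmas \ref{lem:inside} and \ref{lem:reflection} give a trajectory. If some $x_n$ were $b$, Lemma \ref{lem:reflection} would give $x_0=b$ by induction, whereas $x_0\in K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nondegenerate}]
Take $h$ so large that Lemma \ref{lem:orbits} holds for $\eps=\mu/h$. Write $e(x,y)\in\mathcal C$ for the initial state of $\Gamma(x,y)$. It is continuous for $x,y\in[0,b)$.

\smallskip
\emph{Symbolic dynamics.} The pairs $(a,(x_n))$ with $(x_n)$ maximal for $a$ form a closed, hence compact, subset $\Sigma$ of $\{0,1\}^\Z\times J^\Z$. The continuous map $(a,(x_n))\mapsto e(x_0,x_1)$ is injective on $\Sigma$. Indeed, a state determines its whole trajectory, hence all the $x_n\in[0,b)$, and $a_k=1$ exactly when $x_{8k+5}\in K'$. So this map is a homeomorphism onto a compact set $X$. Under it, $T^8$ corresponds to shifting $a$ by one place and $(x_n)$ by eight. The projection to $a$ is the required surjection $\Pi$.

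\smallskip
\emph{Non-integrability.} Let $H$ be analytic and invariant under $T$, and fix $\xi\in K$. For $k\ge0$, take the word with a single $1$, at place $k$, and a one-sided maximal sequence for it with $x_0=\xi$. Let $m=8k+8$ and $n\ge m+2$. Replacing $x_{m+1},\dots,x_{n-1}$ by $0$ cannot increase the length. Since $S\ge0$ and $S(0,0)=2F(R)$, Lemma \ref{lem:asymptotics} gives
\[
\sum_{j=m}^{n-1}\bigl(2F(R)-\rho(x_j)-\rho(x_{j+1})\bigr)\le\sum_{j=m}^{n-1}\bigl(2F(R)-S(x_j,x_{j+1})\bigr)\le4F(R).
\]
The terms on the left are non-negative, so $r(x_j)\to R$. As $x_j\in K$ for $j\ge m$, we get $x_j\to0$. By invariance and continuity, $H(e(\xi,x_1))$ equals $H_0:=H(e(0,0))$.

Different values of $k$ give different trajectories. Hence $H=H_0$ at infinitely many points of the compact set $e(\xi,K)\subset\{\gamma(\xi)\}\times(0,\pi)$. By analyticity $H=H_0$ on this whole fiber. Since $\xi\in K$ is arbitrary, $H$ is constant on an open set, and therefore on $\mathcal C$.
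\end{proof}

\section{Rigidity of degenerate centers}\label{sec:rigidity}

\begin{proposition}\label{prop:rigidity}
If the center is degenerate, then $\partial\Omega$ is an ellipse with a focus at the center.
\end{proposition}

\begin{proof}
By \eqref{eq:melnikov} and Lemma \ref{lem:triangles}(i), there is $\kappa>0$ such that $\tan\frac x2\tan\frac y2=-\kappa$ on $Z^+$. Put $t=\tan\frac x2$ and $\varphi(x)=\kappa\cos^2\frac x2+\sin^2\frac x2>0$. On $Z^+$, equation \eqref{eq:ode} becomes
\[
\frac{f'(x)}{f(x)}=-\cot\frac{y-x}2=\frac{(1-\kappa)\,t}{\kappa+t^2}=\frac{\varphi'(x)}{\varphi(x)} .
\]
By Lemma \ref{lem:triangles}(ii), this holds for infinitely many $x\in[0,\pi]$. So the function $f/\varphi$, which is analytic on $\R$, is constant. It follows that $1/r=(1+f)/L$ is an affine function of $\cos x$. This is the polar equation of a conic with a focus at the origin, and the conic is bounded.
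\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The function $r$ is not constant, and by Proposition \ref{prop:rigidity} the center is not degenerate. Theorem \ref{thm:nondegenerate} applies.
\end{proof}

For completeness, we check that the foci of an ellipse are true exceptions. The integrability is Panov's theorem \cite{Panov}; see also \cite{TZ}.

\begin{proposition}\label{prop:panov}
If $\partial\Omega$ is an ellipse with a focus at $c$, then at every energy $h>0$ the billiard is analytically integrable and has no symbolic dynamics.
\end{proposition}

\begin{proof}
After a rotation, $1/r=\alpha+\beta\cos x$ with $\alpha>|\beta|$. In the $w$-plane the boundary is $\langle Aw,w\rangle=1$, where $A=\operatorname{diag}(\alpha+\beta,\alpha-\beta)$. Differentiation shows that
\[
H=\langle Aw,w'\rangle^2-\bigl(\langle Aw,w\rangle-1\bigr)\bigl(\langle Aw',w'\rangle+1\bigr)
\]
is constant along the solutions of \eqref{eq:hooke}. On the boundary $H=|Aw|^2(|w|^2+\eps)\sin^2\theta$, where $\theta$ is the angle with the tangent. This is even in $w$ and unchanged by reflections, so it defines a non-constant analytic first integral on $\mathcal C$.

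The level sets of $H$ are finite graphs, and a homeomorphism of a finite graph has zero entropy. Every ergodic measure is carried by one level set. By the variational principle, $T$ has zero entropy on every compact invariant set, which excludes a symbolic dynamics.
\end{proof}

\section{Final remarks}

\begin{enumerate}
\item In Theorem \ref{thm:main}, the topological entropy of $T$ on $X\cup T(X)\cup\dots\cup T^7(X)$ is at least $\frac18\log2$ for all $h\ge\bar h$. The number eight was chosen to keep the coding simple. Where they apply, the constructions of \cite{BBDT} use fewer bounces per symbol and give a better constant.

\item Theorem \ref{thm:main} covers the non-elliptic tables with a focal point of the second kind built in \cite[Section 4.1]{BBDT}, in agreement with the simulations reported there. The count of such points in \cite[Theorem 4.1]{BBDT} is a separate result on Birkhoff billiards, which we neither use nor reprove.

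\item The threshold $\bar h$ comes from compactness and depends on $\Omega$, $c$ and $\mu$. We make no claim about lower energies, or about the version of the conjecture for $C^2$ boundaries stated in \cite{BT}.
\end{enumerate}

\end{document}
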